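\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\As{\mathrm{As}}
\def\Jac{\mathrm{Jac}}
\def\Riem{\mathrm{Riem}}
\def\bbC{\mathbb{C}}
\def\MMM{\mathscr{M}}
\def\AAA{\mathscr{A}}
\def\CCC{\mathscr{C}}
\def\LLL{\mathscr{L}}
\def\g{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\XX{\mathfrak{X}}
\def\sR{\mathsf{R}}
\def\one{\mathbf{1}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\Conn{\mathsf{Conn}}
\def\ra{\triangleright}
\def\sk{\vspace{2mm}}
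\newcommand{\Sym}[2]{{}^{#1}{}_{#2}\MMM^{\mathrm{sym}}_{#2}}

\title{\Large Nonassociative geometry for arbitrary star products:\\[2mm]
Vector bundles with connection and their bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnes, Schenkel and Szabo showed that a cochain twist of an enveloping algebra quantizes equivariant vector bundles through a braided closed monoidal functor. We construct such a functor for every star product on every manifold, defined on all vector bundles with connection. For an associative star product, a single twist makes all quantized bundles ordinary left modules and ordinary right modules, with the ordinary tensor product. The two actions commute if and only if the curvature vanishes on the Hamiltonian vector fields of the underlying formal Poisson structure. In particular, on any Poisson manifold the bundles which are flat along the symplectic leaves are quantized monoidally, to all orders, into bimodules over Kontsevich's star product. We also extend the quantization of equivariant bundles to all quasitriangular quasi-Hopf quantized enveloping algebras, and classify their braided commutative algebras and symmetric bimodules.
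\end{abstract}

\paragraph*{Keywords:} quasi-Hopf algebras, cochain twist quantization, bimodules, formality
\paragraph*{MSC 2020:} 16T05, 17B37, 46L87, 53D55

\tableofcontents

\section{Introduction and summary}

This paper addresses two questions about cochain twist quantization: which spaces and vector bundles it reaches, and how much nonassociativity it has to introduce. We first describe the background to each.

\subsection{Twist quantization of equivariant vector bundles}

Let $H$ be a quasitriangular quasi-Hopf algebra and $A$ a braided commutative algebra in its representation category. Barnes, Schenkel and Szabo \cite{BSS} prove that the symmetric $A$-bimodules, which are the dyslectic modules of \cite{Par}, form a braided closed monoidal category, and that cochain twists induce equivalences of these categories. Their geometric result \cite[Corollary 6.4]{BSS} starts from a $G$-manifold $M$ and a cochain twist $F$ based on $U\g[[\hbar]]$. It gives a braided closed monoidal functor from $G$-equivariant vector bundles to symmetric bimodules over the twisted function algebra.
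\sk

The hypotheses are restrictive. The bundles must be equivariant, and the braiding obtained is always symmetric. The star product differentiates only along orbits, so it can quantize a symplectic form only on a homogeneous space. This excludes all closed surfaces of genus at least two, as noticed for cocycle twists in \cite{BEWW}. Beggs and Majid \cite{BM1} wrote several standard star products as cochain twists to low orders in $\hbar$. For general bundles with connection they later built a monoidal quantization functor modulo $\hbar^2$, leaving higher orders to future work \cite{BM2}. On the non-symmetric side, Li-Bland and \v{S}evera \cite[Proposition 1]{LBS} gave a sufficient condition for a commutative algebra to remain commutative in a Drinfeld category, and Davydov and Futorny \cite{DF} computed categories of dyslectic modules for Abelian Lie algebras.

\subsection{Bimodules in deformation quantization}

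Over an associative star product every vector bundle deforms to a one-sided module \cite{BW1,BNWW}. Bimodules are obstructed, because the first order commutator of a function with a section must be a flat contravariant connection \cite{BW2,Haw}. When this commutator comes from an ordinary connection, the condition is flatness along the symplectic leaves. Flat connections do give bimodules, by lifting the star product, see e.g.\ \cite{Hur}. Line bundles are treated in \cite{BW2}, and for them the leafwise flat case can be read off from the Morita classification of \cite{BDW}.
\sk

In higher rank, a leafwise flat connection lifts the Poisson structure to the frame bundle, where equivariant formality \cite{Dol} or formality for Lie algebroids \cite{Cal} applies. This yields a bimodule over the subalgebra of invariant functions. However, the product on that subalgebra is computed on the frame bundle and may depend on the bundle. For a monoidal functor one needs the same prescribed star product for all bundles.

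\subsection{Overview}

Our main results are Theorems \ref{theo:universal} and \ref{theo:main}. To a manifold $M$ we attach a cocommutative Hopf algebra $H_M$. Every star product $\star$ on $M$, associative or not, comes from a cochain twist $F$ of $H_M$, and $F$ gives a braided closed monoidal functor $\Gamma_F$ on \emph{all} vector bundles with connection. This part is elementary, and the possibility of lifting a star product to a cochain was anticipated in \cite{BM1}. The substance lies in the choice of $F$. If $\star$ is associative, with formal Poisson structure $\gamma$, we find one twist with the following properties.
\begin{itemize}
\item Every $\Gamma_F(E)$ is an ordinary projective module on each side, and the quasi-Hopf tensor product is the ordinary tensor product over the star product algebra.
\item $\Gamma_F(E)$ is an ordinary bimodule if and only if the curvature of $E$ satisfies
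\[
\sR^E(\gamma^\sharp\dd a,\gamma^\sharp\dd b)=0\qquad\text{for all functions }a,b~.
\]
\item On these bundles $\Gamma_F$ is a strong monoidal functor into ordinary bimodules.
\end{itemize}
No regularity of the Poisson structure is assumed. For Kontsevich's star product it follows that the lowest order obstruction to quantizing a connection into a bimodule is the only one (Corollary \ref{cor:leafwise}). The main step is to delete all traces over the structure algebra from the formality map of the frame bundle. We justify this by a version of the replica trick of statistical mechanics: take $m$ copies of the frame bundle and set $m=0$.
\sk

We also remove the triangularity implicit in \cite[Corollary 6.4]{BSS}. Theorem \ref{theo:classification} describes in classical terms all braided commutative algebras and all symmetric bimodules over any quasitriangular quasi-Hopf quantized enveloping algebra. It shows that the sufficient condition of \cite{LBS} is necessary. It also gives an exact criterion for quantizing an equivariant bundle (Corollary \ref{cor:equivariant}), of which \cite[Corollary 6.4]{BSS} is the triangular case.
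\sk

All deformations are formal, and $H_M$ envelops an infinite-dimensional Lie algebra. We do not decide the quantizability of flat contravariant connections which are not induced by ordinary connections.

\subsection{Outline}

Section \ref{sec:classification} contains the classification and its application to equivariant bundles. In Section \ref{sec:covariant} we construct twists from operators built out of covariant derivatives, and give a homotopy for correcting their associators. Section \ref{sec:tracefree} develops the trace-free form of Kontsevich's product. These are combined in Section \ref{sec:main} to prove the main theorem.

\section{\label{sec:classification}Symmetric bimodules over quantized enveloping algebras}

In this section we show that, after a suitable twist, the associator and the $R$-matrix drop out of the axioms for braided commutative algebras and symmetric bimodules.

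\subsection{Preliminaries}

We work over $k=\bbC[[\hbar]]$. Modules are $\hbar$-adically complete and separated, tensor products over $k$ are completed, and quotients are taken by closed submodules. An endomorphism congruent to the identity modulo $\hbar$ is then invertible. So is a map of topologically free modules whose reduction is invertible. The word \emph{ordinary} indicates that no associator is inserted.
\sk

Let $H$ be a quasitriangular quasi-Hopf algebra with associator $\phi$ and $R$-matrix $R$. We identify elements of $H^{\otimes n}$ with their actions. The braiding of the module category ${}^H\MMM$ is $\tau=\sigma R$, where $\sigma$ is the flip. An algebra $A$ in ${}^H\MMM$ has an invariant unit and an equivariant product with $\mu\,(\mu\otimes\id)=\mu\,(\id\otimes\mu)\,\phi$. It is \emph{braided commutative} if $\mu\,\tau=\mu$, and such algebras form a category ${}^H\AAA^{\mathrm{com}}$.

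An $A$-bimodule $V$ has unital equivariant actions $l$ and $r$ obeying the analogous associativity laws on $A\otimes A\otimes V$, $A\otimes V\otimes A$ and $V\otimes A\otimes A$. It is \emph{symmetric} if $l=r\,\tau$ and $r=l\,\tau$. The product $V\otimes_AW$ is the coequalizer of $r\otimes\id$ and $(\id\otimes l)\,\phi$. Its actions are induced by $(l\otimes\id)\,\phi^{-1}$ and $(\id\otimes r)\,\phi$, and its associator and braiding by $\phi$ and $\tau$.

A \emph{cochain twist} is an invertible counital element $F\in H\otimes H$. It defines a quasitriangular quasi-Hopf algebra $H_F$ with coproduct $F\,\Delta(\,\cdot\,)\,F^{-1}$. Precomposing products and actions with $F^{-1}$ defines $A_F$ and $V_F$. We use the following result in the completed setting, as is done in \cite[Section 6]{BSS}.

\begin{theo}[{\cite[Proposition 5.16, Theorems 3.13, 5.19 and 5.21]{BSS}}]\label{theo:BSS}
For $A$ in ${}^H\AAA^{\mathrm{com}}$, the symmetric bimodules form a braided closed monoidal category $\Sym{H}{A}$. Twisting by $F$ gives an equivalence ${}^H\AAA^{\mathrm{com}}\to{}^{H_F}\AAA^{\mathrm{com}}$ and a braided closed monoidal equivalence $\Sym{H}{A}\to\Sym{H_F}{A_F}$. The coherence maps $V_F\otimes_{A_F}W_F\to(V\otimes_AW)_F$ are induced by $F^{-1}$.
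\end{theo}

Let $\g$ be a topologically free Lie algebra over $k$ and $t\in\g\otimes\g$ a symmetric invariant element. Write $\theta=\hbar\,t=\theta'\otimes\theta''$, with summation understood. Let $\Phi\in\bbC\langle\!\langle x,y\rangle\!\rangle$ be a Drinfeld associator; in particular $\Phi(x,0)=\Phi(0,y)=1$. The completed enveloping algebra of $\g$, with its usual coproduct and
\begin{equation}
\phi=\Phi(\theta_{12},\theta_{23})~,\qquad R=e^{\theta/2}~,
\end{equation}
is a quasitriangular quasi-Hopf algebra $U(\g,t)$.

\begin{theo}[Drinfeld \cite{Dri1,Dri2}]\label{theo:Drinfeld}
Let $H$ be a quasitriangular quasi-Hopf quantized enveloping algebra, i.e.\ a topologically free deformation of an enveloping algebra with $\phi$ and $R$ trivial modulo $\hbar$. Then $H\cong U(\g,t)_F$ for some $(\g,t)$ and some cochain twist $F\equiv1\otimes1$ modulo $\hbar$.
\end{theo}

\subsection{Classification}

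\begin{defi}
A \emph{$t$-algebra} is an ordinary commutative unital $k$-algebra $A$ on which $\g$ acts by derivations, such that $(\theta'\ra a)\,(\theta''\ra b)=0$ for all $a,b\in A$. We write $\LLL_t(A)$ for the category of ordinary $\g$-equivariant $A$-modules $V$ such that
\begin{equation}\label{eqn:local}
(\theta'\ra a)\,(\theta''\ra v)=0\qquad\text{for all }a\in A,\ v\in V~.
\end{equation}
\end{defi}

\begin{lem}\label{lem:absorb}
Let $V,W,X$ be $U(\g,t)$-modules and $Y$ a $k$-module.
\begin{itemize}
\item[(i)] Two $k$-linear maps $m:V\otimes W\to Y$ and $m':W\otimes V\to Y$ satisfy $m=m'\tau$ and $m'=m\,\tau$ if and only if $m\,\theta=0$ and $m=m'\sigma$.
\item[(ii)] Let $m_L,m_R:V\otimes W\otimes X\to Y$ be $k$-linear maps with $m_L\,\theta_{12}=0=m_R\,\theta_{23}$. Then $m_L=m_R\,\phi$ if and only if $m_L=m_R$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Since $\theta$ commutes with $\sigma$, the first pair of equations gives $m\,(e^\theta-1)=0$. Now $e^\theta-1$ is $\theta$ times an invertible element, so $m\,\theta=0$ and $m'\sigma=m\,e^{-\theta/2}=m$. The converse follows from $m\,e^{\theta/2}=m$.

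(ii) Write $\phi=1+\theta_{12}\,p+\theta_{23}\,q$, so that $m_R\,\phi=m_R+m_R\,\theta_{12}\,p$. It suffices to show that each of the two equations forces $m_R\,\theta_{12}=0$. This is clear for $m_L=m_R$. If $m_L=m_R\,\phi$, then
\[
0=m_L\,\theta_{12}=m_R\,\theta_{12}\,(1+p\,\theta_{12})~,
\]
and the last factor is invertible.
\end{proof}

Let $V,W$ be in $\LLL_t(A)$. By (\ref{eqn:local}) and the Leibniz rule, both $\theta(av\otimes w)$ and $\theta(v\otimes aw)$ have image $a\,(\theta'\ra v)\otimes_A(\theta''\ra w)$ in the ordinary tensor product. Hence $\theta$ descends to an $A$-linear endomorphism $\bar\theta$ of $V\otimes_AW$.

\begin{theo}\label{theo:classification}
Let $H=U(\g,t)_F$ be any quasitriangular quasi-Hopf quantized enveloping algebra.
\begin{itemize}
\item[(i)] The functor $A\mapsto A_F$ is an equivalence from $t$-algebras to ${}^H\AAA^{\mathrm{com}}$.
\item[(ii)] Equip $\LLL_t(A)$ with the ordinary $\otimes_A$ and $\Hom_A$, the associator $\Phi(\bar\theta_{12},\bar\theta_{23})$ and the braiding $\sigma\,e^{\bar\theta/2}$. Then $V\mapsto V_F$ is an equivalence of braided closed monoidal categories $\LLL_t(A)\to\Sym{H}{A_F}$.
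\item[(iii)] The object $V_F$ is dualizable if and only if $V$ is a finitely generated projective $A$-module.
\end{itemize}
\end{theo}
\begin{proof}
By Theorem \ref{theo:BSS} we may take $F=1\otimes1$. Equivariance and the unit axioms then have their classical meaning.

By Lemma \ref{lem:absorb} (i), braided commutativity says that $\mu\,\theta=0$ and $\mu\,\sigma=\mu$. Likewise, symmetry of a bimodule says that $l\,\theta=0$ and $r=l\,\sigma$, so that also $r\,\theta=0$. Each associativity law has the form $m_L=m_R\,\phi$, where $m_L$ begins by applying one of $\mu,l,r$ to the first two factors and $m_R$ begins with the last two. Lemma \ref{lem:absorb} (ii) makes it equivalent to the ordinary law. This proves (i), and identifies the objects and morphisms in (ii).

For a $k$-linear map $f$ on $V\otimes W$, apply Lemma \ref{lem:absorb} (ii) to $f\,(r\otimes\id)$ and $f\,(\id\otimes l)$. It shows that the quasi-Hopf and the ordinary coequalizer are the same quotient $p:V\otimes W\to V\otimes_AW$. The map $m=p\,(l\otimes\id)$ satisfies $m\,\theta_{12}=0$ and $m\,\theta_{23}=\bar\theta\,m$, whence
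\[
m\,\phi^{-1}=\Phi(0,\bar\theta)^{-1}\,m=m~.
\]
So the two left actions on $V\otimes_AW$ agree, and similarly the right actions. The maps induced by $\phi$ and $\tau$ are the stated ones. The module $\Hom_A(V,W)$ satisfies (\ref{eqn:local}), because
\[
(\theta'\ra a)\,(\theta''\ra L)(v)=(\theta'\ra a)\,\big(\theta''\ra L(v)\big)-L\big((\theta'\ra a)\,(\theta''\ra v)\big)=0~.
\]
Thus $\Hom_A(V,\text{--})$ is right adjoint to $\text{--}\otimes_AV$ on $\LLL_t(A)$, and uniqueness of adjoints completes (ii).

For (iii), consider morphisms $e:W\otimes_AV\to A$ and $c:A\to V\otimes_AW$. Their zigzag composites $z_V$ and $z_W$ agree modulo $\hbar$ with those formed using the trivial associator. If $V$ is finitely generated projective, take the classical duality data. Then $z_V$ is invertible, and replacing $e$ by $e\,(\id\otimes z_V^{-1})$ gives $z_V=\id$. The new $z_W$ is then an idempotent congruent to the identity, so it is the identity.

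Conversely, suppose $z_V=\id$. Choose a finite sum $\sum_{i=1}^nv_i\otimes_Aw_i$ congruent to $c(1)$ modulo $\hbar$. The $A$-linear map $v\mapsto\sum_iv_i\,e(w_i\otimes_Av)$ is congruent to the identity and factors through $A^n$. Hence $V$ is a direct summand of $A^n$.
\end{proof}

\subsection{Equivariant vector bundles}

From now on $M$ is a connected second countable manifold. Functions, tensor fields and vector bundles are complex, and $\XX$ denotes the vector fields. A \emph{star product} is a $k$-bilinear product
\[
a\star b=ab+\sum_{n\geq1}\hbar^n\,C_n(a,b)
\]
on $C^\infty(M)[[\hbar]]$, where each $C_n$ is a bidifferential operator of finite order vanishing on constants. Associativity is not assumed. We denote the resulting algebra by $A_\star$. Two star products are \emph{equivalent} if they are intertwined by a series $\id+O(\hbar)$ of differential operators.

\begin{cor}
Let $H=U(\g,t)_F$ be as in Theorem \ref{theo:Drinfeld}. Suppose that $A_\star$ is a braided commutative algebra in ${}^H\MMM$, with $H$ acting by series of differential operators. Then, up to equivalence, $A_\star$ is the twist by $F$ of the pointwise product, for an action $\g\to\XX[[\hbar]]$ which makes the latter a $t$-algebra. Its dualizable symmetric bimodules are the twists of the modules $\Gamma(E)[[\hbar]]$, where $E$ is a vector bundle, with a compatible $\g$-action satisfying (\ref{eqn:local}).
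\end{cor}
\begin{proof}
By Theorem \ref{theo:classification} (i), undoing the twist gives a commutative associative star product. By the Hochschild--Kostant--Rosenberg theorem, symmetric differential $2$-cocycles are coboundaries, so this product is equivalent to the pointwise one. The derivations of the pointwise product are $\XX[[\hbar]]$, and its finitely generated projective modules are the $\Gamma(E)[[\hbar]]$. Now apply Theorem \ref{theo:classification} (ii) and (iii).
\end{proof}

Let a complex Lie algebra $\g_0$ act on $M$ through $\XX$, with stabilizers $\g_x$. Given a symmetric invariant $t=t'\otimes t''\in\g_0\otimes\g_0$, set
\[
\mathfrak{n}_x=\big\{(t'\ra a)(x)\,t''~:~a\in C^\infty(M)\big\}\subseteq\g_0~.
\]
For non-degenerate $t$ this is $\g_x^\perp$. By a \emph{quantization} of a $\g_0$-equivariant algebra or module we mean a topologically free braided commutative algebra or symmetric bimodule which reduces to it modulo $\hbar$.

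\begin{cor}\label{cor:equivariant}
Let $H=U(\g_0[[\hbar]],t)_F$, with $F\equiv1\otimes1$ modulo $\hbar$. Then $C^\infty(M)$ has a quantization in ${}^H\MMM$ if and only if $\mathfrak{n}_x\subseteq\g_x$ for all $x$. In that case a $\g_0$-equivariant vector bundle $E$ has a quantization if and only if $\mathfrak{n}_x$ acts by zero on $E_x$ for all $x$. On these bundles, with morphisms extended over $k$ and the constraints of Theorem \ref{theo:classification} (ii), the functor $E\mapsto\Gamma(E)[[\hbar]]_F$ is fully faithful and braided closed monoidal.
\end{cor}
\begin{proof}
The two conditions are the pointwise forms of $(t'\ra a)(t''\ra b)=0$ and $(t'\ra a)(t''\ra v)=0$. Sufficiency and the last claim therefore follow from Theorem \ref{theo:classification}. For necessity, apply that theorem to a quantization, divide the equations $\mu\,\theta=0$ and $l\,\theta=0$ by $\hbar$, and reduce modulo $\hbar$.
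\end{proof}

\begin{ex}
For $t=0$ both conditions are empty, and we recover \cite[Corollary 6.4]{BSS}. Now let $\mathfrak{sl}_2(\bbC)$ act on $\bbC P^1$ by holomorphic vector fields, with $t=e\otimes f+f\otimes e+\frac12h\otimes h$. Choose the standard basis so that $e,h$ span $\g_x$. Then $\mathfrak{n}_x=\bbC e$, which acts by zero on the fibre of $\mathcal{O}(n)$, while $h$ acts there by $-n$. So the smooth sections of every $\mathcal{O}(n)$ are quantized. The double braiding on $\mathcal{O}(m)\otimes\mathcal{O}(n)$ is the scalar $\exp(\hbar\,mn/2)$, so this quantization does not come from twisting the trivial $R$-matrix.
\end{ex}

\section{\label{sec:covariant}Covariant products and cochain twists}

We now replace equivariance by the choice of a connection. Let $\Conn_M$ be the symmetric closed monoidal category of vector bundles with connection and parallel bundle maps. Its unit $\one$ is the trivial line bundle with connection $\dd$. We fix a torsion-free connection on $M$, with curvature $\Riem$, and denote all these connections by $\nabla$.

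\subsection{Covariant operators}

For a word $\bX=X_1\cdots X_p$ in vector fields, possibly empty, write $\nabla_\bX=\nabla_{X_1}\cdots\nabla_{X_p}$.

\begin{defi}
A \emph{covariant operator} is a family of multilinear maps $\Gamma(E_1)\times\dots\times\Gamma(E_n)\to\Gamma(E_1\otimes\dots\otimes E_n)$, indexed by objects $E_i$ of $\Conn_M$, which is given by a finite sum
\begin{equation}\label{eqn:covariant}
(u_1,\dots,u_n)\longmapsto\sum c\;\nabla_{\bX_1}u_1\otimes\dots\otimes\nabla_{\bX_n}u_n
\end{equation}
whose functions $c$ and words $\bX_i$ do not depend on the bundles. It is \emph{normalized} if it vanishes whenever an argument is $1\in\Gamma(\one)$. A \emph{covariant product} is a series $J(u,w)=u\otimes w+\sum_{n\geq1}\hbar^nQ_n(u,w)$ with normalized covariant $Q_n$. It \emph{extends} $\star$ if $J(a,b)=a\star b$ for all functions $a,b$.
\end{defi}

These are close relatives of Kapranov's noncommutative differential operators \cite{Kap}. By the Leibniz rule they are closed under composition. Since $\XX$ is a finitely generated projective $C^\infty(M)$-module, every contravariant tensor field is a finite sum of products of vector fields. Hence any contraction of such a field with $\nabla^{p_1}u_1\otimes\dots\otimes\nabla^{p_n}u_n$ is covariant. In particular, every polydifferential operator on functions is the restriction of a covariant operator.

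The curvature $\sR^E(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is also covariant. Taking commutators with $\nabla_X$ shows that so are the endomorphisms $(\nabla^p\sR^E)(X_1,\dots,X_{p+2})$.

\subsection{Cochain twists for arbitrary star products}

Let $H_M=T(\XX)[[\hbar]]$, where $T(\XX)$ is the tensor algebra of $\XX$ over $\bbC$ with primitive generators. This is the completed enveloping algebra of a free Lie algebra, and we take $R=1\otimes1$. It acts on $\Gamma(E)[[\hbar]]$ by $\bX\ra u=\nabla_\bX u$, and in particular on $A=C^\infty(M)[[\hbar]]$.

\begin{theo}\label{theo:universal}
Every star product $\star$ is extended by a covariant product. For every such extension $J$ there is a cochain twist $F$ based on $H_M$ whose inverse acts as $J$. Thus $A_F=A_\star$, and there is a braided closed monoidal functor
\[
\Gamma_F:\Conn_M\longrightarrow\Sym{(H_M)_F}{A_\star}~,\qquad E\longmapsto\Gamma(E)[[\hbar]]_F~,
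\]
whose module actions and coherence maps are given by $J$. The morphisms $\Gamma_F(E)\to\Gamma_F(E')$ are the formal series of parallel bundle maps.
\end{theo}
\begin{proof}
Write $C_n(a,b)=\sum c\,(\nabla_\bX a)(\nabla_\bY b)$. The terms with $\bX$ empty add up to $a\,C_n(1,b)=0$, so they may be discarded. The same then holds for the terms with $\bY$ empty. Reading the remaining sum as in (\ref{eqn:covariant}) defines an extension.

Given any extension $J$, the same argument writes each $Q_n$ with non-empty words only. Absorb $c$ into the first letter of $\bX$, using $c\,\nabla_X=\nabla_{cX}$. Then
\[
F^{-1}=1\otimes1+\sum_{n\geq1}\hbar^n\sum\bX\otimes\bY
\]
is invertible and counital, and acts as $J$.

The connections on tensor products and homomorphism bundles correspond to the coproduct and the adjoint action of $H_M$. Hence $E\mapsto\Gamma(E)[[\hbar]]$ is a symmetric closed monoidal functor to $\LLL_0(A)$. An $A$-linear map is $H_M$-equivariant exactly when its coefficients are parallel. Now apply Theorem \ref{theo:classification} with $t=0$.
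\end{proof}

\subsection{Correcting the associator}

The associator of a covariant product is $\As_J(u,v,w)=J(J(u,v),w)-J(u,J(v,w))$. We shall remove it whenever the middle argument is a function. For one-sided modules the corresponding acyclicity underlies \cite{BNWW}. Here we need a homotopy which is covariant and treats both sides at once.
\sk

Fix $x\in M$. Parallel transport of a basis of $E_x$ along the geodesics from $x$ gives a \emph{radial frame} $e_i$ near $x$, and we write $u=\sum_ie_i\,u^i$. In the formulas below the frame is held fixed while differentiating, and the result is evaluated at its centre $x$. The choice of basis does not matter. For $\one$ we take the frame $1$.

\begin{lem}\label{lem:radial}
For any words $\bX,\bY$, the operator
\[
(L_{\bX,\bY}\,u)(x)=\sum_i(\nabla_\bX e_i)(x)\,(\nabla_\bY u^i)(x)
\]
is covariant.
\end{lem}
\begin{proof}
On functions we have $\nabla_\bY=\sum_p\langle q_p,\nabla^p(\,\cdot\,)\rangle$ with symmetric tensor fields $q_p$. Differentiating along the geodesic with velocity $y\in T_xM$ gives
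\[
\nabla^pu\,(y,\dots,y)=\sum_ie_i(x)\,\nabla^pu^i\,(y,\dots,y)~.
\]
By polarization $L_{\emptyset,\bY}\,u=\sum_p\langle q_p,\nabla^pu\rangle$, which is covariant. The operator $L_{\bX,\emptyset}$ acts pointwise, and $L_{\bX,\bY}=L_{\bX,\emptyset}\,L_{\emptyset,\bY}$. The Leibniz rule gives $\nabla_\bX=\sum L_{\bX',\emptyset}\,L_{\emptyset,\bX''}$, summed over the splittings of $\bX$ into complementary subwords. The term with $\bX'=\bX$ is $L_{\bX,\emptyset}$, which is therefore covariant by induction on the length of $\bX$.
\end{proof}

\begin{lem}\label{lem:homotopy}
Let $J$ be a covariant product extending an associative star product. Suppose that, for some $n\geq1$,
\[
\As_J(u,a,w)=\hbar^n\,\alpha(u,a,w)+O(\hbar^{n+1})
\]
for all functions $a$ and all sections $u,w$ of all bundles. Then there is a normalized covariant operator $\beta$, vanishing on pairs of functions, such that $\As_{J-\hbar^n\beta}(u,a,w)=O(\hbar^{n+1})$.

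Moreover, let $\CCC$ be any class of objects containing $\one$. If $\alpha$ vanishes whenever both outer bundles lie in $\CCC$, then $\beta$ vanishes on pairs of bundles from $\CCC$.
\end{lem}
\begin{proof}
The operator $\alpha$ is covariant and normalized, and it vanishes on triples of functions. The associator of any bilinear product satisfies
\[
\As(ua,b,w)-\As(u,ab,w)+\As(u,a,bw)=u\,\As(a,b,w)+\As(u,a,b)\,w~.
\]
For $J$, with $a,b$ functions, the coefficient of $\hbar^n$ reads
\begin{equation}\label{eqn:cocycle}
\alpha(ua,b,w)-\alpha(u,ab,w)+\alpha(u,a,bw)=u\otimes\alpha(a,b,w)+\alpha(u,a,b)\otimes w~,
\end{equation}
where now all products are pointwise. We have to solve $\alpha=\partial\beta$, with
\[
\partial\beta(u,a,w)=\beta(ua,w)+\beta(u,a)\otimes w-\beta(u,aw)-u\otimes\beta(a,w)~.
\]
Write $u=\sum_ie_iu^i$ and $w=\sum_jf_jw^j$ in radial frames at $x$, and define
\begin{align}
\beta'(u,w)(x)&=\sum_i\alpha(e_i,u^i,w)(x)~,\label{eqn:beta1}\\
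\beta''(u,w)(x)&=\sum_{i,j}e_i(x)\otimes\alpha(u^i,w^j,f_j)(x)~.\label{eqn:beta2}
\end{align}
A term $c\,\nabla_\bX u\otimes(\nabla_\bY a)\nabla_\bZ w$ of $\alpha$ contributes $c\,L_{\bX,\bY}u\otimes\nabla_\bZ w$ to $\beta'$ and $c\,L_{\emptyset,\bX}u\otimes L_{\bZ,\bY}w$ to $\beta''$. So both are covariant by Lemma \ref{lem:radial}. Since $\alpha$ is normalized, both are normalized, and $\beta'(a,w)=0=\beta''(u,a)$ for every function $a$.

Apply (\ref{eqn:cocycle}) to $(e_i,u^i,a,w)$ and sum over $i$. At $x$ this gives
\[
\alpha(u,a,w)=\partial\beta'(u,a,w)+\sum_ie_i\otimes\alpha(u^i,a,w)~.
\]
Next apply (\ref{eqn:cocycle}) to $(u^i,a,w^j,f_j)$, where $\alpha(u^i,a,w^j)=0$. Tensoring with $e_i$ and summing over $i,j$ gives, at $x$,
\[
\sum_ie_i\otimes\alpha(u^i,a,w)=-\partial\beta''(u,a,w)~.
\]
Thus $\beta=\beta'-\beta''$ has the required properties. The last claim is visible in (\ref{eqn:beta1}) and (\ref{eqn:beta2}).
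\end{proof}

\section{\label{sec:tracefree}Trace-free formality}

In this section we construct a covariant product whose associator is controlled by the curvature in Hamiltonian directions alone.

\subsection{Universal star products}

Consider polydifferential operators which depend multilinearly on polyvector fields, on manifolds $N$ with a torsion-free connection $D$. We call such an operator \emph{universal} if it is a finite linear combination of complete contractions of iterated covariant derivatives of its arguments, of the polyvector fields and of the curvature of $D$. The coefficients must be constants independent of $N$, $D$ and $\dim N$.

For $\gamma\in\hbar\,\Gamma(\Lambda^2TN)[[\hbar]]$ write $\{f,g\}=\gamma(\dd f,\dd g)=(\gamma^\sharp\dd f)(g)$. Let $\chi_\gamma$ be the trivector field $(f_1,f_2,f_3)\mapsto\sum_{\mathrm{cyc}}\{f_1,\{f_2,f_3\}\}$. If $\chi_\gamma=0$ then $\gamma$ is a \emph{formal Poisson structure}.

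\begin{theo}[\cite{Kon,Dol,ACG}]\label{theo:formality}
There are universal operators $B_j$ and $T_j$ such that, for every $\gamma$ as above, Poisson or not,
\[
f\star_\gamma g=fg+\sum_{j\geq1}B_j(\gamma^{\otimes j})(f,g)
\]
is a star product with the following properties.
\begin{itemize}
\item[(i)] $B_1(\gamma)(f,g)-B_1(\gamma)(g,f)=\{f,g\}$.
\item[(ii)] The associator of $\star_\gamma$ is $\sum_{j\geq0}T_j(\chi_\gamma\otimes\gamma^{\otimes j})$.
\end{itemize}
Every associative star product is equivalent to $\star_\gamma$ for some formal Poisson structure $\gamma$.
\end{theo}

Up to numerical factors, $B_j$ and $T_{j-1}$ are restrictions of the $j$-th component of Dolgushev's globalization \cite{Dol} of the formality map \cite{Kon}, and (ii) is the $L_\infty$-relation on bivectors. The globalization is assembled from Kontsevich's graphs, the Fedosov differential of $D$ and its contracting homotopy, all of which are given by universal contractions, see \cite{ACG}. The operators vanish on constants because a graph has weight zero if one of its arguments receives no edge.
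\sk

The Jacobiator of a commutator is minus the alternating sum $\mathrm{Alt}$ of the associator over all permutations. Comparing the terms quadratic in $\gamma$, we obtain from (i) and (ii)
\begin{equation}\label{eqn:alt}
-\mathrm{Alt}\;T_0(\chi_\gamma)=\chi_\gamma~.
\end{equation}

\subsection{Removal of traces}

Fix an associative star product $\star$ on $M$ and a formal Poisson structure $\gamma$ such that $\star$ is equivalent to $\star_\gamma$. For $E$ in $\Conn_M$ define the endomorphism-valued bivector
\begin{equation}
\Omega^E(\dd a,\dd b)=\sR^E(\gamma^\sharp\dd a,\gamma^\sharp\dd b)~.
\end{equation}
Let $\CCC_n$ be the class of objects with $\Omega^E=O(\hbar^n)$, and $\CCC_\infty$ the class with $\Omega^E=0$. These classes contain $\one$ and are closed under tensor products and duals. The class $\CCC_2$ contains every object. For a covariant product $J$ we put $[a,v]=J(a,v)-J(v,a)$ and
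\[
\Jac_J(a,b,v)=[a,[b,v]]-[b,[a,v]]-[[a,b],v]=-\mathrm{Alt}\,\As_J(a,b,v)~.
\]

\begin{propo}\label{propo:tracefree}
There is a covariant product $J^0$ extending $\star$ such that, for all $n\geq2$:
\begin{itemize}
\item[(i)] $[a,v]=\nabla_{\gamma^\sharp\dd a}v+O(\hbar^2)$ on every bundle;
\item[(ii)] $\As_{J^0}=O(\hbar^n)$ on every triple of bundles in $\CCC_n$;
\item[(iii)] $\Jac_{J^0}(a,b,v)=\Omega^E(\dd a,\dd b)\,v+O(\hbar^{n+1})$ for all $E$ in $\CCC_n$ and $v\in\Gamma(E)$.
\end{itemize}
\end{propo}
\begin{proof}
Suppose that $a\star b=S^{-1}(Sa\star_\gamma Sb)$. Necessarily $S1=1$. Extend $S$ to a series $\id+O(\hbar)$ of covariant operators. Replacing a covariant product $J$ by $S^{-1}J(S\,\cdot\,,S\,\cdot\,)$ conjugates commutators, associators and Jacobiators, so it leaves their leading terms unchanged. We may therefore assume that $\star=\star_\gamma$.
\sk

\emph{Step 1: Lifting to a principal bundle.} Let $P\to M$ be a principal bundle with connection, for a real Lie group $K$. Write $\fa$ for its adjoint bundle, $\sR$ for its $\fa$-valued curvature, and $\Omega=\sR(\gamma^\sharp\,\cdot\,,\gamma^\sharp\,\cdot\,)$. Any finitely many objects of $\Conn_M$ are associated to such a $P$, namely the fibre product of their frame bundles. We regard their sections as equivariant vector-valued functions on $P$.

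Invariant vector fields on $P$ are sums of horizontal lifts $X^h$ and vertical fields $\xi^v$, with $\xi\in\Gamma(\fa)$. We fix signs by $X^hu=\nabla_Xu$ and $\xi^vu=\xi\cdot u$. Then
\[
[X^h,Y^h]=[X,Y]^h+\sR(X,Y)^v~,\quad[X^h,\xi^v]=(\nabla_X\xi)^v~,\quad[\xi^v,\eta^v]=[\xi,\eta]^v~.
\]
Hence the formulas
\begin{equation}\label{eqn:D}
\begin{aligned}
D_{X^h}Y^h&=(\nabla_XY)^h+\tfrac12\,\sR(X,Y)^v~,\qquad&D_{X^h}\xi^v&=(\nabla_X\xi)^v~,\\
D_{\xi^v}X^h&=0~,&D_{\xi^v}\eta^v&=\tfrac12\,[\xi,\eta]^v
\end{aligned}
\end{equation}
define an invariant torsion-free connection on $P$. Its curvature components are constant linear combinations of $\Riem$, $\nabla\sR$, $[\sR,\,\cdot\,]$ and $[[\,\cdot\,,\cdot\,],\cdot\,]$.

Let $\tilde\gamma$ be the horizontal lift of $\gamma$, so that locally $\{f,g\}=\gamma^{ij}\,\partial_i^hf\,\partial_j^hg$. In its Jacobiator the terms which differentiate $\gamma$ cancel, since $\chi_\gamma=0$. The remaining terms combine into the commutators $[\partial_i^h,\partial_j^h]=\sR_{ij}^v$, giving
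\begin{equation}\label{eqn:chi}
\chi_{\tilde\gamma}(f_1,f_2,f_3)=\sum_{\mathrm{cyc}}(\partial_i^hf_1)\,(\partial_j^hf_2)\;\Omega(\dd x^i,\dd x^j)^vf_3~.
\end{equation}
The product $\star_{\tilde\gamma}$ on $(P,D)$ is $K$-invariant. Applied componentwise, it sends sections of associated bundles $E_1,E_2$ to a formal section of $E_1\otimes E_2$.
\sk

\emph{Step 2: Diagrams.} Using $TP/K=TM\oplus\fa$, we view equivariant tensors on $P$ as tensors on $M$. By a \emph{diagram} we mean a contraction of a tensor product of the following blocks:
\begin{itemize}
\item[(a)] $\nabla^p\gamma$ and $\nabla^p\Riem$, which have no index in $\fa$;
\item[(b)] $\nabla^p\sR$ and $\nabla^p\Omega$, which have one output in $\fa$;
\item[(c)] the bracket, which has two inputs and one output in $\fa$;
\item[(d)] for each argument $u\in\Gamma(E)$, a tensor $(\xi_1,\dots,\xi_s)\mapsto\xi_1\cdots\xi_s\cdot\nabla^pu$, which has $s\geq0$ inputs in $\fa$, and whose value in $E$ is never contracted.
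\end{itemize}
The bracket and the action are parallel. So by (\ref{eqn:D}), a horizontal $D$-derivative of a diagram either differentiates a block or attaches a factor $\sR$ to a free index. A vertical $D$-derivative either attaches a bracket or lengthens a block of type (d). Thus linear combinations of diagrams are closed under $D$, by rules which do not depend on $P$.

It follows from Step 1 that $B_j(\tilde\gamma^{\otimes j})$ and $T_j(\chi_{\tilde\gamma}\otimes\tilde\gamma^{\otimes j})$, evaluated on sections, are finite combinations of completely contracted diagrams with coefficients independent of $P$. We fix these expansions. Each diagram has $j$ blocks $\nabla^p\gamma$. Those for $T_j$ have in addition exactly one block $\nabla^p\Omega$, by (\ref{eqn:chi}).

Every block has at most one output in $\fa$. Following outputs from a block of type (b) or (c), we therefore either reach an input of a block of type (d) or enter a cycle. So the $\fa$-contractions split into \emph{trees} and \emph{wheels}. A tree is an iterated bracket of blocks of type (b), acting on one argument. A wheel is a factor $\mathrm{tr}_\fa(\mathrm{ad}\,\xi_1\cdots\mathrm{ad}\,\xi_s)$, where each $\xi_i$ is such an iterated bracket.
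\sk

\emph{Step 3: Replicas.} For $m\geq1$ let $P^{(m)}=P\times_M\dots\times_MP$, with group $K^m$ and the product connection. Bundles associated to $P$ are associated to $P^{(m)}$ through the first factor, with the same connection. The adjoint bundle becomes $\fa^{\oplus m}$, in which all blocks of type (b) lie diagonally. Passing from $P$ to $P^{(m)}$ thus leaves each tree unchanged and multiplies each wheel by $m$.

Let $J^{(m)}$ be the product which $P^{(m)}$ induces on bundles associated to $P$. By Theorem \ref{theo:formality} (ii) we have, for $m\geq1$,
\begin{equation}\label{eqn:replica}
J^{(m)}=\sum_{\ell\geq0}m^\ell\,J_{[\ell]}~,\qquad\As_{J^{(m)}}=\sum_{j,\ell\geq0}m^\ell\,T_{j,[\ell]}~,
\end{equation}
where the subscript $[\ell]$ selects the diagrams with $\ell$ wheels, evaluated on $P$. Since $\gamma=O(\hbar)$, these sums are finite at each order in $\hbar$. The second equation is therefore an identity of polynomials in $m$, and it persists at $m=0$. With $J^0:=J_{[0]}$ we get
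\begin{equation}\label{eqn:mzero}
\As_{J^0}=\sum_{j\geq0}T_{j,[0]}~.
\end{equation}

\emph{Step 4: Properties of $J^0$.} The representation $\fa\to\mathrm{End}(E)$ is parallel, preserves brackets and sends $\sR$ to $\sR^E$. Hence a tree acts on $E$ by an iterated commutator of covariant derivatives of $\sR^E$ and $\Omega^E$. So $J^0$ is independent of $P$, and its coefficients are covariant operators. Taking $P=M$ shows that it extends $\star_\gamma$. The identities
\[
J^{(m)}(1,u)=u=J^{(m)}(u,1)~,\qquad J^{(m)}(a,v)-J^{(m)}(v,a)=\nabla_{\gamma^\sharp\dd a}v+O(\hbar^2)
\]
hold for all $m\geq1$, and hence for $m=0$. Thus $J^0$ is a covariant product satisfying (i).

In each diagram of $T_{j,[0]}$ the block $\nabla^p\Omega$ belongs to a tree. It therefore enters through $\nabla^p\Omega^{E_i}$ for one of the three bundles $E_i$. If these lie in $\CCC_n$, then $T_{j,[0]}=O(\hbar^{n+j})$, and (\ref{eqn:mzero}) gives (ii). Modulo $\hbar^{n+1}$ only $j=0$ contributes. By (\ref{eqn:alt}) and (\ref{eqn:chi}),
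\[
-\sum_\ell m^\ell\,\mathrm{Alt}\;T_{0,[\ell]}(a,b,v)=\Omega^E(\dd a,\dd b)\,v
\]
for all $m\geq1$. Setting $m=0$ proves (iii).
\end{proof}

\section{\label{sec:main}Quantization of vector bundles with connection}

We now combine the trace-free product with the homotopy of Section \ref{sec:covariant}. For sections $u$ and $w$ of $E$ and $E'$, we write $u\star w\in\Gamma(E\otimes E')[[\hbar]]$ for the image of $F^{-1}\ra(u\otimes w)$.

\begin{theo}\label{theo:main}
Let $\star$ be any associative star product on $M$, and $\gamma$ a formal Poisson structure such that $\star$ is equivalent to $\star_\gamma$. There is a cochain twist $F$ based on $H_M$, with $A_F=A_\star$, for which the braided closed monoidal functor
\[
\Gamma_F:\Conn_M\longrightarrow\Sym{(H_M)_F}{A_\star}
\]
has the following properties.
\begin{itemize}
\item[(i)] For all functions $a$ and all sections $u,w$ of arbitrary bundles,
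\[
(u\star a)\star w=u\star(a\star w)~,\qquad a\star u-u\star a=\nabla_{\gamma^\sharp\dd a}u+O(\hbar^2)~.
\]
\item[(ii)] Each $\Gamma_F(E)$ is an ordinary finitely generated projective $A_\star$-module on either side, and every finitely generated projective left or right module arises in this way. The tensor product of $\Gamma_F(E)$ and $\Gamma_F(E')$ is the ordinary tensor product over $A_\star$ of a right and a left module.
\item[(iii)] $\Gamma_F(E)$ is an ordinary $A_\star$-bimodule if and only if $\Omega^E=0$.
\item[(iv)] On the objects with $\Omega^E=0$, the maps $u\otimes w\mapsto u\star w$ make $\Gamma_F$ a strong monoidal functor to ordinary $A_\star$-bimodules.
\end{itemize}
\end{theo}
\begin{proof}
Put $J_2=J^0$. Its associator is $O(\hbar^2)$ on all bundles, by Proposition \ref{propo:tracefree} (ii). Using Lemma \ref{lem:homotopy}, define inductively $J_{n+1}=J_n-\hbar^n\beta_n$ with $\As_{J_{n+1}}(u,a,w)=O(\hbar^{n+1})$. The limit $J$ is a covariant product extending $\star$. Let $F$ be a twist associated to $J$ by Theorem \ref{theo:universal}. Since $J\equiv J^0$ modulo $\hbar^2$, item (i) holds.
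\sk

Taking $u$ or $w$ in (i) to be a function gives the ordinary left and right module axioms. Write $\Gamma(E)\cong e_0\,C^\infty(M)^r$ for an idempotent matrix $e_0$, and lift $e_0$ to an idempotent $e$ over the complete algebra $A_\star$. By projectivity the isomorphism lifts to a right module map $e\star A_\star^r\to\Gamma_F(E)$. This map is bijective, because both sides are topologically free. The same lifting argument identifies any finitely generated projective right module with $\Gamma_F(E)$, where $E$ is the bundle given by its reduction, with any connection. Left modules are treated in the same way.

By (i), $u\otimes w\mapsto u\star w$ defines a map
\begin{equation}\label{eqn:q}
\Gamma_F(E)\otimes_{A_\star}\Gamma_F(E')\longrightarrow\Gamma_F(E\otimes E')
\end{equation}
on the ordinary tensor product. Its source is a direct summand of $\Gamma_F(E')^r$, hence topologically free. Its reduction is the classical isomorphism, so (\ref{eqn:q}) is bijective. The coherence isomorphism of Theorem \ref{theo:BSS} is given by the same formula. The two tensor products are therefore the same quotient of $\Gamma_F(E)\otimes\Gamma_F(E')$, which proves (ii).
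\sk

Next we claim that, for every $N\geq2$,
\begin{equation}\label{eqn:agree}
J\equiv J^0\ \text{ modulo }\hbar^N\quad\text{on pairs of bundles from }\CCC_N~.
\end{equation}
Indeed, let $n<N$ and suppose that $J_n=J^0$ on such pairs. By Proposition \ref{propo:tracefree} (ii), the coefficient of $\hbar^n$ in $\As_{J_n}(u,a,w)$ vanishes when the outer bundles lie in $\CCC_N$. By the last part of Lemma \ref{lem:homotopy}, $\beta_n$ vanishes on such pairs. Induction on $n$ gives (\ref{eqn:agree}).

In particular $J=J^0$ on $\CCC_\infty$. This class is closed under tensor products, so Proposition \ref{propo:tracefree} (ii) gives
\[
(u\star v)\star w=u\star(v\star w)
\]
on all triples from $\CCC_\infty$. The triple $(\one,E,\one)$ shows that $\Gamma_F(E)$ is an ordinary bimodule. The triples $(\one,E,E')$ and $(E,E',\one)$ show that (\ref{eqn:q}) is a bimodule map. General triples give the coherence condition of a monoidal functor. This proves (iv) and one direction of (iii).
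\sk

Finally suppose that $\Omega^E\neq0$, and let $N$ be maximal with $E$ in $\CCC_N$. The commutators of $J$ and of $J^0$ are $O(\hbar)$, and on $\one$ and $E$ they agree modulo $\hbar^N$ by (\ref{eqn:agree}). Their double commutators therefore agree modulo $\hbar^{N+1}$. Proposition \ref{propo:tracefree} (iii) yields
\[
\Jac_J(a,b,v)=\Omega^E(\dd a,\dd b)\,v+O(\hbar^{N+1})~,
\]
which is non-zero for suitable $a,b,v$. Since the Jacobiator vanishes in every ordinary bimodule, $\Gamma_F(E)$ is not one.
\end{proof}

For Kontsevich's star product, no other construction with the same semiclassical limit can give more bimodules.

\begin{cor}\label{cor:leafwise}
Let $(M,\pi)$ be any Poisson manifold and $\star=\star_{\hbar\pi}$. For a vector bundle with connection $(E,\nabla)$ the following are equivalent.
\begin{itemize}
\item[(i)] The pointwise actions deform to an ordinary $A_\star$-bimodule structure on $\Gamma(E)[[\hbar]]$ with $a\star v-v\star a=\hbar\,\nabla_{\pi^\sharp\dd a}v+O(\hbar^2)$.
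\item[(ii)] The connection is flat along every symplectic leaf.
\end{itemize}
The bimodules in (i) can be chosen simultaneously so as to form a strong monoidal functor.
\end{cor}
\begin{proof}
In the situation of (i), the coefficient of $\hbar^2$ in the Jacobiator is $\sR^E(\pi^\sharp\dd a,\pi^\sharp\dd b)\,v$. It must vanish, which is (ii). The rest is Theorem \ref{theo:main} for $\gamma=\hbar\pi$.
\end{proof}

\begin{ex}
Let $M$ be a closed surface of any genus, with an associative star product quantizing a symplectic form. Theorem \ref{theo:main} quantizes all vector bundles with connection on $M$, together with their tensor products and internal homomorphisms. For genus at least two, this star product is outside the scope of \cite[Corollary 6.4]{BSS}. Here $\Omega^E=0$ means that $\nabla$ is flat. By \cite{BW2,Haw}, any ordinary bimodule deformation of a bundle on a symplectic manifold induces a flat connection, so a line bundle of non-zero degree has none. The nonassociativity left in Theorem \ref{theo:main}, between the left and the right action, is therefore unavoidable for such bundles.
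\end{ex}

\end{document}
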